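\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Conj}{\mathrm{Conj}}

\title{On the dendriform structure of rack cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of S.~Covez's theorem that rack cochains form a differential graded \textit{dendriform} algebra, and that group cohomology maps to rack cohomology by an algebra morphism which is injective in degree $1$. Self-distributivity is used once, to show that certain maps of $X^n$ commute. The rack differential is then an inner derivation in two different ways, so that its compatibility with both products follows from the dendriform axioms.
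\end{abstract}

\section*{Introduction}

\paragraph{Problems and results.}
J.-L.~Loday conjectured in \cite{LodayK} that the Leibniz (co)homology of Lie algebras has an analogue for groups, with a similar product structure and a similar relation to the classical theory. In \cite{Covez}, S.~Covez proposed rack cohomology for this role and proved the following, for any associative algebra $A$ of trivial coefficients.
\begin{enumerate}
\item For a rack $X$, two explicit sums over shuffles make the complex $CR^{\bullet}(X,A)$ a differential graded dendriform algebra. Hence $HR^{\bullet}(X,A)$ is a graded dendriform algebra.
\item For a group $G$, an explicit sum over permutations is a morphism of differential graded associative algebras $S:C^{\bullet}(G,A)\to CR^{\bullet}(\Conj(G),A)$. The induced map is injective on $H^1(G,A)$.
\end{enumerate}
We reprove both statements, on cochains and for the same formulas (Theorems \ref{thm:dend} and \ref{thm:S}). The proof uses no outside result and rests on two observations. First, the maps
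$$
L_j(x_1,\dots,x_n)=(x_1,\dots,x_j,\,x_j\rhd x_{j+1},\dots,x_j\rhd x_n)
$$
commute. When the formulas are written with these maps, the dendriform axioms and the multiplicativity of $S$ hold term by term. Second, let $e$ be the constant $1$-cochain with value $1$, and let $\star$ be the sum of the two products $\succ$ and $\prec$. Then the differential of a $p$-cochain $f$ is
$$
d_Rf=e\star f-(-1)^pf\star e=e\succ f-(-1)^pf\prec e .
$$
Using one expression on each factor of a product gives each Leibniz rule in two lines.

\paragraph{Earlier proofs.}
The proof in \cite{Covez} identifies rack cochains with cochains on the nerve of a trunk. It obtains the Leibniz rules by cutting sums over shuffles into pieces and matching these through a series of changes of variables. The associative product had been studied topologically by F.~Clauwens \cite{Clauwens}, and an approach by acyclic models is given in \cite{Covez2}.

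The simplest earlier proof of the first statement known to us is that of S.~Covez, M.~Farinati, V.~Lebed and D.~Manchon \cite{CFLM}, which builds on work of M.~Farinati and J.~Garc\'ia Galofre \cite{FG}. One presents an algebra $B(X)$ by generators and relations, checks that a differential and a coproduct are well defined and compatible, and proves a normal form in order to identify a quotient of $B(X)$ with the rack complex. The explicit coproduct is then found by induction and refined, on this quotient, to a differential graded codendriform structure. The second statement is a separate matter: $S$ is a quantum symmetrizer, studied in \cite{FG,Lebed2} by lifting permutations to braids. The proof below needs no auxiliary algebra, normal form or braid lift, and one computation serves both statements. These papers also contain results that we do not address, such as the Zinbiel relation in cohomology and the extension to other solutions of the Yang--Baxter equation.

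\paragraph{Origin of the ingredients.}
The product $\star$ is of the quantum shuffle type introduced by M.~Rosso \cite{Rosso}, and such products are known to split into dendriform ones \cite{Jian,GuoLi}. The first expression for $d_R$ is the rack case of V.~Lebed's description of differentials by quantum shuffles \cite{Lebed1}; see \cite{Lebed2} for the cup product in that setting. The right-handed versions of the $L_j$, and the fact that they commute, appear in T.~Nosaka's account \cite[\S3]{Nosaka} of a different chain map, due to A.~Inoue and Y.~Kabaya. The cancellation in pairs at the end of Section \ref{sec:S} is the classical one for the interior faces of a triangulated cube, and is also used in \cite{Covez}. Our contribution is to deduce the dendriform Leibniz rules from the \textit{two} expressions for $d_R$, and to carry out the rest of the proof with the maps $L_j$.

\medskip
The text is organized as follows.

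\paragraph{Section 1: Dendriform algebras.} We fix signs and give a criterion for a commutator to be a derivation of both products.

\paragraph{Section 2: Racks.} We recall the rack complex and prove that the maps $L_j$ commute.

\paragraph{Section 3: The dendriform algebra $HR^{\bullet}(X,A)$.} We prove the first statement.

\paragraph{Section 4: The algebra morphism from $H^{\bullet}(G,A)$ to $HR^{\bullet}(\Conj(G),A)$.} We prove the second statement, starting with multiplicativity.

\section{Dendriform algebras}

Modules and algebras are taken over a commutative ring $\Bbbk$, and $[n]=\{1,\dots,n\}$.

\paragraph{Signs.}
A \textit{word} $w$ is a finite sequence of distinct positive integers; we call it an \textit{ordering} of its set of letters. Its sign $\epsilon(w)$ is $(-1)^m$, where $m$ is its number of inversions. For disjoint finite sets $I,J$ of positive integers, put
$$
\epsilon(I,J):=(-1)^{\#\{(i,j)\in I\times J\,\mid\, i>j\}}.
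$$
This sign is multiplicative in each argument with respect to disjoint unions. If $u$ and $v$ are orderings of $I$ and $J$, their concatenation has sign $\epsilon(uv)=\epsilon(I,J)\epsilon(u)\epsilon(v)$.

\paragraph{Dendriform algebras.}
A \textit{graded dendriform algebra} \cite{LodayDi} is a graded module $D$ with two bilinear products $\succ,\prec$ of degree $0$ such that, writing $f\star g:=f\succ g+f\prec g$,
\begin{align}
f\succ(g\succ h)&=(f\star g)\succ h, \tag{D1}\label{D1}\\
(f\succ g)\prec h&=f\succ(g\prec h), \tag{D2}\label{D2}\\
(f\prec g)\prec h&=f\prec(g\star h). \tag{D3}\label{D3}
\end{align}
The sum of these axioms says that $\star$ is associative. We call $D$ \textit{differential graded} if it carries a differential $d$ of degree $1$ satisfying, for $f$ of degree $p$, the \textit{Leibniz rules}
\begin{equation}\label{eq:leibniz}
d(f\succ g)=df\succ g+(-1)^pf\succ dg,\qquad d(f\prec g)=df\prec g+(-1)^pf\prec dg .
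\end{equation}
Both products then pass to cohomology.

\paragraph{Inner derivations.}
A graded commutator is always a derivation of $\star$. The next lemma gives a condition under which it is a derivation of $\succ$ and $\prec$ separately.

\begin{lemma}\label{lem:inner}
Let $D$ be a graded dendriform algebra, $e\in D^1$, and $d:D\to D$ a linear map such that, for all $p$ and all $f\in D^p$,
\begin{equation}\label{eq:inner}
df=e\star f-(-1)^pf\star e=e\succ f-(-1)^pf\prec e .
\end{equation}
Then $d$ satisfies \eqref{eq:leibniz}.
\end{lemma}

\begin{proof}
Let $f\in D^p$ and $g\in D^q$. With the first expression for $df$ and the second for $dg$, the element $df\succ g+(-1)^pf\succ dg$ equals
$$
(e\star f)\succ g-(-1)^p\big[(f\star e)\succ g-f\succ(e\succ g)\big]-(-1)^{p+q}f\succ(g\prec e).
$$
The bracket vanishes by \eqref{D1}. By \eqref{D1} and \eqref{D2}, the rest is $e\succ(f\succ g)-(-1)^{p+q}(f\succ g)\prec e=d(f\succ g)$.

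With the second expression for $df$ and the first for $dg$, the element $df\prec g+(-1)^pf\prec dg$ equals
$$
(e\succ f)\prec g-(-1)^p\big[(f\prec e)\prec g-f\prec(e\star g)\big]-(-1)^{p+q}f\prec(g\star e).
$$
The bracket vanishes by \eqref{D3}. By \eqref{D2} and \eqref{D3}, the rest is $e\succ(f\prec g)-(-1)^{p+q}(f\prec g)\prec e=d(f\prec g)$.
\end{proof}

\section{Racks}

\paragraph{Shelves and racks.}
A \textit{shelf} is a set $X$ with an operation $\rhd$ which is self-distributive:
$$
x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z).
$$
It is a \textit{rack} if all the maps $x\rhd-$ are bijective, a condition that we shall not need. A group $G$ gives the rack $\Conj(G)$, in which $x\rhd y=xyx^{-1}$. Iterated products are bracketed from the right.

\paragraph{The maps $L_J$.}
Let $U$ be a finite set of positive integers. We identify $X^U$ with $X^{|U|}$ by listing the entries in increasing order of their indices. The restriction of $x\in X^U$ to $V\subseteq U$ is written $x_V$. For $j\in U$, define $L_j:X^U\to X^U$ by
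$$
(L_jx)_i:=\begin{cases}x_i&\text{if } i\le j,\\ x_j\rhd x_i&\text{if } i>j.\end{cases}
$$

\begin{lemma}\label{lem:commute}
If $X$ is a shelf, the maps $L_j$ commute with each other.
\end{lemma}

\begin{proof}
Let $j<k$. For $i\le k$, both $L_jL_kx$ and $L_kL_jx$ have $i$-th entry $(L_jx)_i$. For $i>k$, their $i$-th entries are $x_j\rhd(x_k\rhd x_i)$ and $(x_j\rhd x_k)\rhd(x_j\rhd x_i)$, which are equal.
\end{proof}

For $J\subseteq U$, let $L_J$ be the composite of the $L_j$ with $j\in J$, in any order. Thus $L_{J\sqcup K}=L_JL_K$. Each $L_j$ commutes with restriction to any set containing $j$, so
\begin{equation}\label{eq:restrict}
(L_Jx)_V=L_J(x_V)\qquad\text{for } J\subseteq V\subseteq U.
\end{equation}
If the $L_j$ are applied in decreasing order of $j$, the $j$-th entry is still $x_j$ when $L_j$ acts. Hence
\begin{equation}\label{eq:explicit}
(L_Jx)_i=x_{j_1}\rhd\dots\rhd x_{j_r}\rhd x_i,
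\end{equation}
where $j_1<\dots<j_r$ are the elements of $J$ smaller than $i$.

\paragraph{Rack cohomology.}
For a module $A$, let $CR^p(X,A)$ be the module of all maps $X^p\to A$. For $f\in CR^p(X,A)$, $n=p+1$ and $x\in X^n$, the rack differential with trivial coefficients is
\begin{equation}\label{eq:dR}
(d_Rf)(x):=\sum_{i=1}^{n}(-1)^i\Big(f\big((L_ix)_{[n]\setminus\{i\}}\big)-f\big(x_{[n]\setminus\{i\}}\big)\Big).
\end{equation}
This is the usual formula, since $(L_ix)_{[n]\setminus\{i\}}=(x_1,\dots,x_{i-1},x_i\rhd x_{i+1},\dots,x_i\rhd x_n)$. The cohomology of this complex is written $HR^{\bullet}(X,A)$.

\section{The dendriform algebra $HR^{\bullet}(X,A)$}

Let $X$ be a shelf and $A$ an associative algebra. All the operations on cochains in this paper commute with the inclusion of $A$ in the algebra $\Bbbk\oplus A$ obtained by adjoining a unit. In proving identities between cochains, we may therefore assume that $A$ has a unit. We let $e\in CR^1(X,A)$ be the constant map with value $1$.

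\paragraph{Products.}
For cochains $f,g$ of degrees $p,q$ and $x\in X^U$ with $|U|=p+q$, put
\begin{equation}\label{eq:star}
(f\star g)(x):=\sum_{\substack{U=I\sqcup J\\ |I|=p,\ |J|=q}}\epsilon(I,J)\,f\big((L_Jx)_I\big)\,g(x_J).
\end{equation}
Define $f\succ g$ as the sum of the terms with $\max I\le\max J$, and $f\prec g$ as the sum of those with $\max I>\max J$, where $\max\emptyset:=0$. These definitions involve only the order of $U$, so the resulting cochains do not depend on the choice of $U$.

\paragraph{Explicit formulas.}
Take $U=[p+q]$. The pairs $(I,J)$ correspond to the $(p,q)$-shuffles $\sigma$, through $I=\{\sigma(1)<\dots<\sigma(p)\}$ and $J=\{\sigma(p+1)<\dots<\sigma(p+q)\}$. By \eqref{eq:explicit}, the term of $\sigma$ is
$$
\epsilon(\sigma)\,f(y_1,\dots,y_p)\,g(x_{\sigma(p+1)},\dots,x_{\sigma(p+q)}),\qquad y_k=x_{j_1}\rhd\dots\rhd x_{j_r}\rhd x_{\sigma(k)},
$$
where $j_1<\dots<j_r$ are the elements of $J$ smaller than $\sigma(k)$. For $p,q\ge1$, it belongs to $f\succ g$ if $\sigma(p+q)=p+q$, and to $f\prec g$ if $\sigma(p)=p+q$. These are the products of \cite{Covez}. A factor of degree $0$ calls for a convention, which $\max\emptyset=0$ supplies. With it, the results below hold in all degrees.

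\paragraph{Dendriform structure.}
The three axioms are three parts of a single sum.

\begin{proposition}\label{prop:dend}
The products $\succ$ and $\prec$ make $CR^{\bullet}(X,A)$ a graded dendriform algebra.
\end{proposition}

\begin{proof}
Let $f,g,h$ have degrees $p,q,r$. Expand $((f\star g)\star h)(x)$ and $(f\star(g\star h))(x)$ using \eqref{eq:star} and \eqref{eq:restrict}. Both sums are indexed by the decompositions $[p+q+r]=I\sqcup J\sqcup K$ into sets of sizes $p,q,r$. Their terms are, respectively,
\begin{gather*}
\epsilon(I\sqcup J,K)\,\epsilon(I,J)\;f\big((L_JL_Kx)_I\big)\,g\big((L_Kx)_J\big)\,h(x_K),\\
\epsilon(I,J\sqcup K)\,\epsilon(J,K)\;f\big((L_{J\sqcup K}x)_I\big)\,g\big((L_Kx)_J\big)\,h(x_K).
\end{gather*}
They agree, because $L_JL_K=L_{J\sqcup K}$ and both signs equal $\epsilon(I,J)\epsilon(I,K)\epsilon(J,K)$.

Let $a,b,c$ be the maxima of $I,J,K$. Each side of each axiom is the sum of the terms satisfying the condition shown below.
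$$
\begin{array}{c|c|c}
&\text{left side}&\text{right side}\\ \hline
\text{(D1)}& b\le c\ \text{ and }\ a\le\max(b,c)&\max(a,b)\le c\\
\text{(D2)}& a\le b\ \text{ and }\ \max(a,b)>c& b>c\ \text{ and }\ a\le\max(b,c)\\
\text{(D3)}& a>b\ \text{ and }\ \max(a,b)>c& a>\max(b,c)
\end{array}
$$
In each row the two conditions are equivalent.
\end{proof}

\paragraph{Compatibility with the differential.}
It remains to multiply by $e$.

\begin{theorem}\label{thm:dend}
For every shelf $X$, in particular for every rack, and every associative algebra $A$, the complex $(CR^{\bullet}(X,A),d_R)$ is a differential graded dendriform algebra under $\succ$ and $\prec$. Consequently $HR^{\bullet}(X,A)$ is a graded dendriform algebra.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dend} and Lemma \ref{lem:inner}, it suffices to check \eqref{eq:inner} for $d_R$. Let $f$ have degree $p$ and put $n=p+1$. Formula \eqref{eq:star}, with $I=\{i\}$ and $J=\{i\}$ respectively, gives
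$$
(e\star f)(x)=\sum_{i=1}^n(-1)^{i-1}f\big(x_{[n]\setminus\{i\}}\big),\qquad
(f\star e)(x)=\sum_{i=1}^n(-1)^{n-i}f\big((L_ix)_{[n]\setminus\{i\}}\big).
$$
Comparing with \eqref{eq:dR} index by index, we find
\begin{equation}\label{eq:commutator}
d_Rf=e\star f-(-1)^pf\star e .
\end{equation}
Omitting the index $i=n$ turns the two sums into $e\succ f$ and $f\prec e$. Omitting it from \eqref{eq:dR} changes nothing, since $L_n$ is the identity of $X^n$. Hence also $d_Rf=e\succ f-(-1)^pf\prec e$.
\end{proof}

\begin{remark}
Since $e\star e=0$, formula \eqref{eq:commutator} also recovers $d_R^2=0$.
\end{remark}

\begin{remark}
Suppose that $X$ is pointed by an element $1$, so that $1\rhd x=x$ and $x\rhd1=1$. An entry equal to $1$ is then unchanged by every $L_j$. Both products therefore restrict to the pointed subcomplex, formed by the cochains which vanish as soon as one argument is $1$.
\end{remark}

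\section{The algebra morphism from $H^{\bullet}(G,A)$ to $HR^{\bullet}(\Conj(G),A)$}\label{sec:S}

Let $G$ be a group and $X=\Conj(G)$. We keep $A$ and $e$ as above.

\paragraph{Group cohomology.}
Let $C^p(G,A)$ be the module of all maps $G^p\to A$, with the cup product
$$
(f\cup g)(y_1,\dots,y_{p+q}):=f(y_1,\dots,y_p)\,g(y_{p+1},\dots,y_{p+q}).
$$
Put $m_k(y_1,\dots,y_{p+1}):=(y_1,\dots,y_ky_{k+1},\dots,y_{p+1})$. The first and last terms of the usual differential with trivial coefficients are cup products with $e$. Thus, for $f$ of degree $p$,
\begin{equation}\label{eq:dG}
d_Gf=e\cup f-(-1)^pf\cup e+\sum_{k=1}^p(-1)^kf\circ m_k .
\end{equation}
The cohomology of this complex is $H^{\bullet}(G,A)$.

\paragraph{The map $S$.}
For $x\in G^U$ and a word $w=w_1\dots w_n$ with letters in $U$, put
$$
x^w:=(y_1,\dots,y_n),\qquad y_k:=\big(L_{\{w_{k+1},\dots,w_n\}}x\big)_{w_k}.
$$
By \eqref{eq:restrict}, this tuple depends only on the entries of $x$ indexed by letters of $w$. If $w=uv$ and $J$ is the set of letters of $v$, the rule $L_{K\sqcup J}=L_KL_J$ gives
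\begin{equation}\label{eq:concat}
x^{uv}=\big((L_Jx)^u,\;x^v\big).
\end{equation}
Define $S:C^n(G,A)\to CR^n(\Conj(G),A)$ by
$$
(Sf)(x):=\sum_{w\text{ ordering of }U}\epsilon(w)\,f(x^w)\qquad(x\in G^U,\ |U|=n).
$$
As before, the choice of $U$ does not matter. By \eqref{eq:explicit}, we have $y_k=x_{j_1}\rhd\dots\rhd x_{j_r}\rhd x_{w_k}$, where $j_1<\dots<j_r$ are the letters among $w_{k+1},\dots,w_n$ which are smaller than $w_k$. So $S$ is the map of \cite{Covez}.

\begin{theorem}\label{thm:S}
For every group $G$ and every associative algebra $A$,
$$
S:\big(C^{\bullet}(G,A),d_G,\cup\big)\longrightarrow\big(CR^{\bullet}(\Conj(G),A),d_R,\star\big)
$$
is a morphism of differential graded associative algebras. The induced morphism of graded algebras $H^{\bullet}(G,A)\to HR^{\bullet}(\Conj(G),A)$ is injective in degree $1$. In degree $0$ it is the identity of $A$, so it is nonzero whenever $A\ne0$.
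\end{theorem}

\begin{proof}
\textit{Products.} Let $f,g$ have degrees $p,q$. An ordering of $[p+q]$ is uniquely a concatenation $uv$, where $u$ orders a set $I$ of size $p$ and $v$ orders its complement $J$. By \eqref{eq:concat},
\begin{align*}
S(f\cup g)(x)&=\sum_{I,J}\epsilon(I,J)\sum_{u,v}\epsilon(u)\epsilon(v)\,f\big((L_Jx)^u\big)\,g(x^v)\\
&=\sum_{I,J}\epsilon(I,J)\,(Sf)\big((L_Jx)_I\big)\,(Sg)(x_J)=(Sf\star Sg)(x).
\end{align*}

\textit{Differentials.} The map $S$ is the identity in degrees $0$ and $1$, so $Se=e$. Applying $S$ to \eqref{eq:dG}, and using multiplicativity and \eqref{eq:commutator}, we get
$$
Sd_Gf=d_RSf+\sum_{k=1}^p(-1)^kS(f\circ m_k).
$$
We show that each $S(f\circ m_k)$ vanishes. Group the orderings of $[p+1]$ into pairs $u\,i\,j\,v$ and $u\,j\,i\,v$, where $u$ has length $k-1$ and $i<j$. Let $J$ be the set of letters of $v$, and $z=L_Jx$. By \eqref{eq:concat},
$$
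x^{uijv}=\big((L_{\{i,j\}}z)^u,\;z_i,\;z_j,\;x^v\big),\qquad
x^{ujiv}=\big((L_{\{i,j\}}z)^u,\;z_i\rhd z_j,\;z_i,\;x^v\big).
$$
Since $(z_i\rhd z_j)z_i=z_iz_j$, these tuples have the same image under $m_k$. The two orderings have opposite signs, so their terms cancel. Hence $Sd_G=d_RS$.

\textit{Low degrees.} Both differentials vanish on $0$-cochains. On each side, the cohomology is therefore $A$ in degree $0$ and the module of $1$-cocycles in degree $1$. As $S$ is the identity on cochains of these degrees, the last assertions follow.
\end{proof}

\begin{remark}
An abelian group is a $\mathbb{Z}$-algebra with zero product. Thus $S$ is a morphism of complexes for every abelian group $A$ of trivial coefficients.
\end{remark}

\end{document}
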